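# A stabilized sequential LCP method for generalized Nash equilibria: global rates without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao, Dai and Zhang proved subsequential convergence of a sequential linear complementarity problem (SLCP) method for generalized Nash equilibrium problems (GNEPs). They assume a monotonicity condition, constraint qualifications and a large penalty parameter. We change the subproblem and the merit function, and replace these assumptions by a nonsingularity condition that also covers the standard interior-point theory. We prove a global O(1/k) residual bound on a non-monotone class containing theirs. Under an error bound, full steps are eventually accepted and the whole sequence converges quadratically, even to a nonisolated solution.

## 1. Setting, known results and what is new

Let $X\subset\mathbb R^n$ be open, and let $f:X\to\mathbb R^n$, $E:X\to\mathbb R^{n\times m}$ and $G:X\to\mathbb R^m$ be $C^1$. For $z=(x,\lambda)\in Z:=X\times\mathbb R^m_+$ put $F(z)=f(x)+E(x)\lambda$. We seek a *KKT pair*:
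$$F(z)=0,\qquad 0\le\lambda\perp -G(x)\ge0. \tag{1}$$

In a GNEP, $f$ stacks the players' own cost gradients. Column $i$ of $E$ is the gradient of $G_i$ with respect to its owner's variables. Giving the copies of a shared constraint a common multiplier also leads to (1). For player-convex games, KKT pairs are equilibria.

Write $A=G'$, $H=\partial_xF$ and $M=AH^{-1}E$. The norm $\|\cdot\|$ is the maximum norm or its induced matrix norm. A matrix is $P$ (respectively $P_0$) if its principal minors are positive (respectively nonnegative). We write $M\succeq0$ if $u^\top Mu\ge0$ for all $u$. We call $G$ *coercive* if $\|G(x)_+\|\to\infty$ as $\|x\|\to\infty$. The extended Mangasarian–Fromovitz condition at $x$ is:

**(CQ)** No nonzero $u\ge0$ supported on $\{i:G_i(x)\ge0\}$ satisfies $E(x)u=0$.

### Known results

Diao, Dai and Zhang [1, §4] assume *$(\alpha,\beta)$-monotonicity* at every iterate:
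$$\|H^{-1}\|_2\le\alpha,\qquad u^\top Mu\ge\beta\|A^\top u\|_2^2\quad\text{for all }u,\qquad \beta>0. \tag{2}$$
They also assume feasible linearized constraints and a penalty parameter $\rho\ge2\alpha^2/\beta+1$. They prove that every accumulation point with strictly feasible linearized constraints is a KKT pair. The iterates are bounded if $G$ is coercive and that strict feasibility holds everywhere. They give no global rate. Their quadratic rate [1, §5] assumes that full steps are taken and that the limit is semistable, hence isolated.

The most general convergence theory I know for descent methods on (1) concerns potential reduction [2, 3]. It assumes coercivity, (CQ), and:

**(N)** $H+EDA$ is nonsingular for all $x$, all $\lambda>0$ and all positive diagonal $D$.

Condition (N) holds if $H$ is nonsingular and $M\in P_0$. A hybrid with the LP-Newton method converges quadratically under an error bound [4]. Dreves [5] proves linear and superlinear rates for potential reduction. I know [5] only from its abstract and do not compare hypotheses with it. However, Proposition 10 below rules out a linear rate with uniform constants on the class treated here.

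Other recent guarantees assume monotonicity. These include first-order complexity bounds [6], a sequential linearization method for strongly monotone games [7], and the optimal second-order complexity $\tilde O(\varepsilon^{-2/5})$ for monotone inclusions [8, 9].

### What is new

1. **Weaker hypotheses.** Condition (2) is replaced by a condition (P), which covers both $M\in P_0$ and the setting of (N). Accumulation points are KKT pairs without any constraint qualification, and there is no penalty parameter.
2. **A global rate.** The residual is $O(1/k)$, with an explicit constant, on a class containing (2) and non-monotone games with coupled constraints. It is $O(k^{-1/(2m-1)})$ on the whole $P_0$ class. I know of no earlier non-asymptotic bound for these classes.
3. **Quadratic convergence without assuming full steps or isolated solutions.** For games with affine constraints and for ordinary Nash games, the boundedness hypotheses of [1] already suffice.

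The rates require locally Lipschitz derivatives. Section 5 shows that (2) excludes every game with coupled constraints and a bound on each variable, including the running example of [1]. It also shows that the algorithm of [1] can fail under (P), so the algorithm has to change.

Dual stabilization comes from Wright [10] and Fischer [11]. Damping inside the subproblem comes from Ralph's path search [12], and regularization of $P_0$ problems from Facchinei and Kanzow [13]. The new ingredient is a merit function that decreases along the *stabilized* path.

## 2. The method and the main theorem

Let $\phi(z)=(F(z),-G(x))$ and $\mathcal N(z)=\{(0,-s):0\le s\perp\lambda\}$, with $\mathcal N(z)$ empty unless $\lambda\ge0$. Then (1) reads $0\in\phi(z)+\mathcal N(z)$. Define the residual
$$r(z)=(F(z),y),\qquad y_i=\begin{cases}-G_i(x),&\lambda_i>0,\\ \min\{0,-G_i(x)\},&\lambda_i=0.\end{cases}$$
It belongs to $\phi(z)+\mathcal N(z)$, and it lies coordinatewise between $0$ and every element of that set.

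Fix a $C^1$ map $\omega:X\to\mathbb R^n$ with $\|\omega(x)\|<1$. The default is $\omega=0$; other choices serve only to allow singular $H$. Put
$$w(z)=\Big(\omega(x),\frac{\lambda_1}{1+\lambda_1},\dots,\frac{\lambda_m}{1+\lambda_m}\Big),\qquad \gamma(z)=\frac1{1-\|w(z)\|}.$$
The merit function is
$$V(z)=\min\{\mu\ge0:\ \|r(z)+\mu w(z)\|\le\mu\},$$
with $V=\infty$ outside $Z$. Directly from the definition,
$$\|r\|\le2V,\qquad G_i\le 2V,\qquad -G_i\le \frac V{1+\lambda_i}\ \text{ if }\lambda_i>0. \tag{3}$$
With $\Psi=\operatorname{diag}\big((1+\lambda_i)^{-2}\big)$, let
$$B(z,\mu)=\phi'(z)+\mu w'(z)=\begin{pmatrix}H+\mu\omega'&E\\-A&\mu\Psi\end{pmatrix}.$$

**Algorithm.** Fix $z^0\in Z$ and $\eta\in(0,1)$. At $z=z^k$ set $\mu=V_k:=V(z^k)$, and stop if $\mu=0$. Otherwise, for $t=1,\frac12,\frac14,\dots$, solve
$$(1-t)r(z)\in\phi(z)+B(z,\mu)d+\mathcal N(z+d) \tag{4}$$
until $V(z+d)\le(1-\eta t)\mu$. Then set $t_k=t$ and $z^{k+1}=z+d$.

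For $d=(p,q)$, problem (4) is the mixed LCP
$$tF+(H+\mu\omega')p+Eq=0,\qquad 0\le\lambda+q\perp-G-Ap+\mu\Psi q-(1-t)y\ge0 .$$
Setting $t=1$ and $\mu=0$ would give the subproblem of [1].

Our hypothesis at a point $z$ is:

**(P)** $H+\mu\omega'+EDA$ is nonsingular for all $\mu>0$ and all diagonal $D\ge0$.

For nonsingular $H$,
$$\det(H+EDA)=\det H\sum_{I\subset\{1,\dots,m\}}\det M_{II}\prod_{i\in I}D_{ii}. \tag{5}$$
So for $\omega=0$, (P) says exactly that $H$ is nonsingular and $M\in P_0$.

Let $B_I$ be the principal submatrix of $B$ on all $x$-indices and the $\lambda$-indices in $I$. Put
$$\Lambda(z,\mu)=\max_I\|B_I^{-1}\|,\qquad \kappa_k=\max\{1,\ V_k\Lambda(z^k,V_k)\}.$$
Write $e_\phi=\phi(z+d)-\phi(z)-\phi'(z)d$, and define $e_w$ likewise.

The *Lipschitz case* means that $f',E',G',\omega'$ are locally Lipschitz. Each compact $K\subset Z$ then has constants $L,\Gamma\ge1$ with the following property. If $z\in K$, $\lambda+q\ge0$ and $\|d\|\le1/L$, then
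$$z+d\in Z,\quad \gamma(z+d)\le\Gamma,\quad \|w'(z)\|\le L,\quad \|e_\phi\|,\|e_w\|\le L\|d\|^2. \tag{6}$$

Let $Z^*$ be the set of KKT pairs. The *error bound* **(EB)** holds at $\bar z\in Z^*$ if $\operatorname{dist}(z,Z^*)\le c\|r(z)\|$ for some $c$ and all $z\in Z$ near $\bar z$. *Semistability* is the stronger property $\|z-\bar z\|\le c\|r(z)\|$.

**Theorem 1.** Suppose (P) holds at every iterate. Then every subproblem has exactly one solution and every search terminates. Either the method stops at a KKT pair, or the following hold.

**(a)** If (P) holds at some accumulation point in $Z$, then $V_k\to0$ and every accumulation point in $Z$ is a KKT pair.

**(b)** Suppose $X_0=\{x\in X:\max_iG_i(x)\le2V_0\}$ is compact and (CQ) holds at the accumulation points of $(x^k)$. Then the iterates lie in a compact subset of $Z$.

**(c)** In the Lipschitz case, if the iterates lie in a compact $K\subset Z$, then
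$$\frac1{V_k}\ \ge\ \frac1{V_0}+\frac{\eta(1-\eta)}{8\Gamma L(1+2V_0)}\sum_{j<k}\kappa_j^{-2}.$$
If $\sup_k\kappa_k<\infty$, then $\|r(z^k)\|=O(1/k)$, and residual $\varepsilon$ is reached after $O(\varepsilon^{-1}\log\varepsilon^{-1})$ LCPs.

**(d)** In the Lipschitz case, let $V_k\to0$ and let $\bar z\in Z$ be an accumulation point. Assume either

- (EB) holds at $\bar z$ and $\sup_k\kappa_k<\infty$, or
- $\bar z$ is semistable.

Then $t_k=1$ for all large $k$, and $z^k\to\bar z$ Q-quadratically.

Section 4 gives conditions on the data that imply $\sup_k\kappa_k<\infty$ and (EB).

## 3. Proof of Theorem 1

**Lemma 2.** Let (P) hold at $z$, let $\mu>0$, and put $B=B(z,\mu)$. For every $v$, the inclusion $v\in Bu+\mathcal N(u)$ has exactly one solution $u$. The map $v\mapsto u$ is Lipschitz with constant $\Lambda(z,\mu)$.

*Proof.* We have
$$\det B_I=\det(\mu\Psi_{II})\,\det\big(H+\mu\omega'+E_I(\mu\Psi_{II})^{-1}A_I\big),$$
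where $E_I$ and $A_I$ are the columns and rows indexed by $I$. The set of diagonal $D\ge0$ is connected, so (P) gives all these determinants the same nonzero sign.

Eliminating the free variables leaves an LCP whose matrix has principal minors $\det B_I/\det B_\emptyset>0$. An LCP with a $P$-matrix has exactly one solution [14, Theorem 3.3.7].

Consider those $v$ whose solution has zero multipliers outside $I$ and zero slacks on $I$. They form a polyhedral cone. On it, $u$ is obtained by applying $B_I^{-1}$ to a subvector of $v$ and padding with zeros. These finitely many cones cover the space. Splitting a segment among them gives the Lipschitz bound. ∎

At $t=0$, the vector $d=0$ solves (4). Hence Lemma 2 and (3) give
$$\|d\|\le2t\mu\Lambda(z,\mu). \tag{7}$$

**Lemma 3.** We have $V\le\gamma\|r\|$ on $Z$. If $\mu=V(z)$, $t\in(0,1]$, $d$ solves (4), and $z^+=z+d\in Z$, then
$$V(z^+)\le(1-t)\mu+\gamma(z^+)\big(\|e_\phi\|+\mu\|e_w\|+t\mu\|w'(z)d\|\big). \tag{8}$$

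*Proof.* We first show, for $u\in Z$, $v\in\phi(u)+\mathcal N(u)$ and $a,e\ge0$, that
$$\|v+aw(u)\|\le a+e\quad\Longrightarrow\quad V(u)\le a+\gamma(u)e. \tag{9}$$
Put $a'=a+\gamma e$. Since $1+\gamma\|w\|=\gamma$, we have $\|v+a'w\|\le a'$. So the box $\{v':\|v'+a'w\|\le a'\}$ contains both $0$ and $v$. It therefore contains $r(u)$, which proves (9). Taking $a=0$ gives $V\le\gamma\|r\|$.

By (4), the vector $v=(1-t)r(z)-\mu w'(z)d+e_\phi$ belongs to $\phi(z^+)+\mathcal N(z^+)$. Expanding $w(z^+)$ gives
$$v+(1-t)\mu w(z^+)=(1-t)\big(r(z)+\mu w(z)\big)+e_\phi+(1-t)\mu e_w-t\mu w'(z)d .$$
The first term on the right has norm at most $(1-t)\mu$. Apply (9) with $a=(1-t)\mu$. ∎

The stabilization perturbs the residual by $\mu w'(z)d$, which is of order $t$. The change in $w$ cancels this perturbation up to order $t^2$. This is why no monotonicity is needed.

**Termination and (a).** At a fixed iterate, (7) and (8) give $V(z^+)\le(1-t)\mu+o(t)$. So the search terminates.

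The sequence $V_k$ decreases to some $\bar\mu\ge0$. Suppose $\bar\mu>0$, and take a subsequence converging to a point $\bar z\in Z$ where (P) holds. All the matrices $B_I(\bar z,\bar\mu)$ are nonsingular, so $\Lambda(z^k,V_k)$ is bounded on the subsequence.

Since $\phi$ and $w$ are $C^1$, the $o(t)$ term is uniform on the subsequence. Hence $t_k$ is bounded away from zero there. This forces $V_k\to0$, a contradiction. Thus $\bar\mu=0$ and $r(z^k)\to0$. The graph of $\mathcal N$ is closed, so every accumulation point in $Z$ solves (1).

**(b)** We argue as in [2]. By (3), $x^k\in X_0$. If $(\lambda^k)$ is unbounded, pass to a subsequence with
$$\|\lambda^k\|\to\infty,\qquad x^k\to\bar x,\qquad \lambda^k/\|\lambda^k\|\to u\ge0,\quad u\neq0.$$
Since $F(z^k)$ is bounded, $E(\bar x)u=0$. If $u_i>0$, then $\lambda_i^k\to\infty$, and (3) gives $G_i(\bar x)\ge0$. This contradicts (CQ).

**(c)** Write $\mu=V_k$ and $\kappa=\kappa_k$, and put
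$$\bar t=\frac{(1-\eta)\mu}{4\Gamma L\kappa^2(1+2\mu)}\le\frac1{8L\kappa^2}.$$
For $t\le\bar t$, (7) gives $\|d\|\le2\kappa t\le1/L$. By (6) and (8),
$$V(z^+)\le(1-t)\mu+4\Gamma L\kappa^2(1+2\mu)t^2\le(1-\eta t)\mu .$$
So $t_k\ge\bar t/2$, and
$$\frac1{V_{k+1}}\ge\frac{1+\eta t_k}{V_k}\ge\frac1{V_k}+\frac{\eta(1-\eta)}{8\Gamma L\kappa_k^2(1+2V_0)}.$$
Summing proves the bound. Iteration $k$ solves $1+\log_2(1/t_k)$ LCPs. If $\kappa_k$ is bounded, this number is $O(\log\varepsilon^{-1})$ as long as $V_k>\varepsilon/2$.

**(d)** The point $\bar z$ is a KKT pair because $V_k\to0$. Let $z$ be an iterate close to $\bar z$ with $\mu=V(z)$ small. Let $d$ solve (4) with $t=1$. We claim that
$$\|d\|\le C\mu, \tag{10}$$
with $C$ independent of the iterate.

Under (EB), let $\hat z$ be a KKT pair nearest to $z$. Under semistability, let $\hat z=\bar z$. In both cases $\|\hat z-z\|\le2c\mu$. Put
$$v_0=\phi(z)+B(\hat z-z)-\phi(\hat z).$$
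Then $\|v_0\|=O(\mu^2)$ and $v_0\in\phi(z)+B(\hat z-z)+\mathcal N(\hat z)$.

If $\kappa_k$ is bounded, Lemma 2 gives $\|z+d-\hat z\|\le\Lambda\|v_0\|=O(\mu)$. This proves (10) in the first case.

In the semistable case, for $\tau\in[0,1]$ let $u=u(\tau)$ solve
$$(1-\tau)v_0\in\phi(z)+B(u-z)+\mathcal N(u).$$
By Lemma 2, this is a continuous path from $\bar z$ to $z+d$. Along it,
$$-\tau v_0+\big[\phi(u)-\phi(\bar z)-B(u-\bar z)\big]\in\phi(u)+\mathcal N(u).$$
Fix a small $\delta>0$. For $z$ close enough to $\bar z$ and $\mu$ small enough, the bracket has norm at most $\|u-\bar z\|/(2c)$ whenever $\|u-\bar z\|\le\delta$. For such $u$, semistability gives $\|u-\bar z\|\le2c\|v_0\|<\delta$. By continuity, the path never leaves the $\delta$-ball. Taking $\tau=1$ proves (10).

Now (8) and (10) give $V(z+d)\le C'\mu^2$. For small $\mu$, the full step is therefore accepted and at least halves $V$. Choose an iterate $z^k$ very close to $\bar z$ with $V_k$ very small. By induction, all later steps are full and have total length at most $2CV_k$, so the iterates stay where (10) holds. The sequence converges, necessarily to $\bar z$. For large $k$,
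$$\|z^k-\bar z\|\le2CV_k,\qquad V_{k+1}\le C'V_k^2 .$$

It remains to show that $V_k=O(\|z^k-\bar z\|)$. If $G_i(\bar x)<0$, then $r(z^k)\to0$ forces $\lambda^k_i=0$ and $y_i^k=0$ for large $k$. Every other coordinate $j$ has $\phi_j(\bar z)=0$, so $|r_j(z^k)|\le|\phi_j(z^k)-\phi_j(\bar z)|$. The inequality $V\le\gamma\|r\|$ finishes the proof. ∎

**Remark.** The bound on $\kappa_k$ can be dropped from (d) at the price of a harder subproblem. At each iteration, first minimize $\|v\|+\mu\|d\|$ subject to $v\in\phi(z)+\phi'(z)d+\mathcal N(z+d)$. Accept $z+d$ if it passes the test with $t=1$, and otherwise run the search. Parts (a)–(c) are unaffected. Under (EB), the choice $d=\hat z-z$ shows that the minimum is $O(\mu^2)$. Hence $\|d\|=O(\mu)$ and $V(z+d)=O(\mu^2)$, and the last two paragraphs of the proof apply.

## 4. Verifying the hypotheses

**Proposition 4.** Let a compact $K\subset Z$ contain the iterates. If one of the following holds throughout $K$, then (P) holds on $K$ and $\sup_k\kappa_k<\infty$.

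1. $\omega=0$, $H$ is nonsingular, and for a fixed $\chi\ge0$,
$$u^\top Mu\ge-4\chi\sum_i\big(u_i(Mu)_i\big)_+\quad\text{for all }u.$$
This is the class $P_*(\chi)$. The case $\chi=0$ is $M\succeq0$.
2. $\omega=0$, $H$ is nonsingular, $M\in P_0$, and each $M_{II}$ has constant rank $\varrho_I$ and a nonzero principal minor of order $\varrho_I$. The empty minor counts as $1$.
3. $E=A^\top$, $H\succeq0$, and $\omega_j(x)=x_j/\sqrt{1+x_j^2}$. Here $H$ may be singular.

*Proof.* We show that $\Lambda=O(1/\mu)$ uniformly on $K\times(0,V_0]$. For $\omega=0$, put $S_I=M_{II}+\mu\Psi_{II}$. Block inversion gives
$$\|B_I^{-1}\|\le\|H^{-1}\|+(1+\|H^{-1}E\|)(1+\|AH^{-1}\|)\|S_I^{-1}\|. \tag{11}$$
The diagonal entries of $\Psi$ lie in $[c,1]$ on $K$, for some $c>0$.

*Case 1.* No $M_{II}$ has a negative real eigenvalue, so $M\in P_0$. If $v=S_Iu$, then $u_i(M_{II}u)_i\le u_iv_i$. Hence
$$u^\top v\ge c\mu\|u\|_2^2-4\chi\|u\|_2\|v\|_2 .$$
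It follows that $\|S_I^{-1}\|_2\le(1+4\chi)/(c\mu)$.

*Case 2.* Put $a=|I|-\varrho_I$. The sum of the principal minors of $M_{II}$ of order $\varrho_I$ has a positive minimum on $K$. All terms in the expansion of $\det S_I$ in powers of $\mu$ are nonnegative, so $\det S_I\ge c'\mu^a$. All minors of $M_{II}$ of order above $\varrho_I$ vanish, so each cofactor of $S_I$ is $O(\mu^{a-1})$. Cramer's rule gives the bound.

*Case 3.* The matrix in (P) is positive definite, and $u^\top B_Iu\ge c'\mu\|u\|_2^2$. ∎

The next condition is a version of Ingleton's adequacy [15].

**(Ad)** $H$ is nonsingular, and $\det M_{II}>0$ whenever the columns of $E_I$ are linearly independent.

**Proposition 5.** If (Ad) holds at a KKT pair $\bar z$, then (EB) holds at $\bar z$.

*Proof.* All matrices are evaluated at $\bar z$. We first show that
$$u_i(Mu)_i\le0\ \text{ for all }i\quad\Longrightarrow\quad Eu=0. \tag{12}$$
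Let $I$ be the support of $u$. If the columns of $E_I$ are dependent, take a nonzero vector in $\ker E$ supported on $I$. Add to $u$ the multiple of it of least modulus that makes a coordinate in $I$ vanish. This reverses no sign and preserves $Eu$ and $Mu$.

Repeating this, we may assume that the columns of $E_I$ are independent. Then $M_{II}$ is a $P$-matrix. A $P$-matrix reverses the sign of no nonzero vector [14, Theorem 3.3.4]. So the reduced vector is zero, and (12) follows.

The rest is a standard argument for degenerate multipliers; compare [16]. Let $\mathcal L=\{\lambda:(\bar x,\lambda)\in Z^*\}$, which is a polyhedron. If (EB) fails, there are $z^j\to\bar z$ outside $Z^*$ with $\|r(z^j)\|=o(\operatorname{dist}(z^j,Z^*))$.

Let $\hat\lambda^j\in\mathcal L$ be nearest to $\lambda^j$. Put $\hat z^j=(\bar x,\hat\lambda^j)$ and $\delta_j=\|z^j-\hat z^j\|$. Then $\hat z^j\to\bar z$ and $r(z^j)=o(\delta_j)$. Along a subsequence,
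$$(z^j-\hat z^j)/\delta_j\to(\xi,u)\ne0,\qquad H\xi+Eu=0.$$

The nonnegative slacks $s^j=-G(x^j)-y^j$ and $\bar s=-G(\bar x)$ are complementary to $\lambda^j$ and $\hat\lambda^j$ respectively. Hence $(\lambda^j_i-\hat\lambda^j_i)(s_i^j-\bar s_i)\le0$. Divide by $\delta_j^2$ and pass to the limit. Since $-A\xi=Mu$, we get $u_i(Mu)_i\le0$ for all $i$. By (12), $Eu=0$, and so $\xi=0$.

For large $j$, we have $\lambda^j_i=0$ whenever $G_i(\bar x)<0$. Thus the only constraint of $\mathcal L$ that $\lambda^j$ can violate is $F(\bar x,\lambda)=0$. Hoffman's bound says that the distance to a nonempty polyhedron is at most a constant times the constraint violation. It gives
$$\|\lambda^j-\hat\lambda^j\|\le C\|E(\lambda^j-\hat\lambda^j)\|.$$
Hence $u=0$, a contradiction. ∎

The first corollary strengthens the main theorem of [1].

**Corollary 6.** Let $X=\mathbb R^n$ and $\omega=0$, and suppose $\|H^{-1}\|_2\le\alpha$ at every iterate.

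1. If $M\in P_0$ at every iterate, then every accumulation point is a KKT pair.
2. In the Lipschitz case, if the iterates are bounded and $M\succeq0$ at each of them, then $V_k=O(1/k)$.
3. Assume the boundedness hypotheses of [1]: (2) holds at the iterates, $G$ is coercive, and $G(x)+A(x)p<0$ is solvable for every $x$. Then the iterates are bounded. In the Lipschitz case, they converge Q-quadratically if
$$\ker A^\top\subset\ker E$$
at some accumulation point. This inclusion holds for ordinary Nash games, for affine $G$, and whenever $A$ has rank $n$ at that point.

*Proof.* The matrix hypotheses pass to accumulation points. So part 1 follows from Theorem 1(a), and part 2 from Proposition 4 and Theorem 1(c).

For part 3, (2) implies $\beta\|A^\top u\|_2\le\alpha\|Eu\|_2$. This inequality passes to accumulation points of $(x^k)$. At such a point, if $0\ne u\ge0$ and $Eu=0$, then $u^\top G=u^\top(G+Ap)<0$ for a suitable $p$. So (CQ) holds there, and Theorem 1(b) gives boundedness.

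Suppose $\ker A^\top\subset\ker E$ at an accumulation point. Then (2) makes $M_{II}$ positive definite whenever $E_I$ has independent columns. So (Ad) holds, and Propositions 4 and 5 allow us to apply Theorem 1(d).

Ordinary Nash games have $E=A^\top$. An affine coercive $G$ has $\operatorname{rank}A=n$. Finally,
$$M\succeq0\ \text{ and }\ \operatorname{rank}A=n\quad\Longrightarrow\quad\ker A^\top\subset\ker E. \tag{13}$$
Indeed, $A^\top u=0$ gives $M^\top u=0$ and $u^\top Mu=0$. Hence $(M+M^\top)u=0$, so $AH^{-1}Eu=0$ and $Eu=0$. ∎

**Corollary 7.** Let $X=\mathbb R^n$, let $G$ be coercive, and let (CQ) hold everywhere.

1. Suppose $H$ is nonsingular and $M\in P_0$ on $Z$, and take $\omega=0$. In the Lipschitz case, $V_k=O(k^{-1/(2m-1)})$.
2. Suppose only (N). For a suitable $\omega$ on a smaller domain, the iterates are bounded and all accumulation points are KKT pairs.

*Proof.* In part 1 the iterates are bounded by Theorem 1(b). Since $\det S_I\ge(c\mu)^{|I|}$, (11) gives $\kappa_k=O(V_k^{1-m})$. By the one-step inequality in the proof of Theorem 1(c), $a_k=1/V_k$ satisfies $a_{k+1}-a_k\ge c'a_k^{2-2m}$. Hence $a_{k+1}^{2m-1}\ge a_k^{2m-1}+c'$.

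For part 2, let $V^\circ$ be the value of $V(z^0)$ for $\omega=0$. Shrink $X$ to the bounded open set $\{\max_iG_i<4V^\circ+1\}$. Take $\omega=cEe^{G}$, with the exponential taken coordinatewise and $c>0$ so small that $\|\omega\|\le\frac12$ on $X$. Then $V_0\le2V^\circ$, so $X_0$ is compact. Moreover,
$$H(x,\lambda)+\mu\omega'+EDA=H(x,\lambda+c\mu e^G)+E\big(D+c\mu\operatorname{diag}e^G\big)A .$$
So (N) implies (P), and Theorem 1(a) and (b) apply. ∎

Condition (P) also reaches beyond (N). For $f(x)=x^3$, $G(x)=x^4-1$ and $E=A^\top$, (N) fails at $x=0$, while case 3 of Proposition 4 applies.

**Corollary 8.** In the Lipschitz case, let $\omega=0$, let $E$ be constant, and let (Ad) hold on $Z$. If $X_0$ is compact and (CQ) holds on $X_0$, then the iterates converge Q-quadratically to a KKT pair.

*Proof.* Condition (Ad) implies $M\in P_0$. A column basis of $E_I$ gives a nonzero principal minor of $M_{II}$ of order $\operatorname{rank}E_I\ge\operatorname{rank}M_{II}$. So case 2 of Proposition 4 applies. Now use Proposition 5 and Theorem 1. ∎

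## 5. The improvement is strict

### Condition (2) excludes coupling when the variables have bounds

**Proposition 9.** Suppose each variable of a GNEP has a lower or upper bound among its owner's constraints. If $M\succeq0$ at a point, then $E=A^\top$ there. That is, no constraint depends on a rival's variables to first order.

*Proof.* The bounds give $\operatorname{rank}A=n$. By (13), $E=QA^\top$ for some matrix $Q$. The column belonging to a bound on $x_j$ gives $Qe_j=e_j$. So $Q$ is the identity. ∎

### The internet switching model

This is the running example of [1]. There are $n\ge2$ users, and $s=\sum_\nu x_\nu$. User $\nu$ minimizes $x_\nu/b-x_\nu/s$ subject to $l_\nu\le x_\nu\le\bar l_\nu$, where $0<l_\nu<\bar l_\nu\le\infty$. The users in a nonempty set $\mathcal C$ must also satisfy $s\le b$. By Proposition 9, hypothesis (2) fails at every point.

Assume
$$g:=b-\sum_{\nu\in\mathcal C}l_\nu-\sum_{\nu\notin\mathcal C}\bar l_\nu>0,$$
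which holds for instance A1 of [1]. Take $X=\mathbb R^n_{++}$ and $\omega=0$, and use one multiplier for the capacity constraint. Its column in $E$ is $\mathbf 1_{\mathcal C}$ and its row in $A$ is $\mathbf 1^\top$.

Start at any feasible $x^0$ with $\lambda^0=0$, so that $V_0=\|f(x^0)\|$. Multiply the costs by a positive constant so that $2V_0<\min\{l_1,\dots,l_n,g/n\}$.

*Then the iterates converge Q-quadratically to an equilibrium, with no regularity assumption at the limit.* We check the hypotheses of Corollary 8.

The set $X_0$ is compact because $2V_0<\min_\nu l_\nu$ and $s\le b+2V_0$ on it.

A vector violating (CQ) cannot involve both bounds of one user. So it must involve the capacity constraint and the lower bounds of all users in $\mathcal C$. On $X_0$ this gives $b\le s\le b-g+2nV_0<b$, which is impossible.

Condition (Ad) is unaffected by scaling the costs. Before scaling,
$$H=s^{-2}(\mathrm{Id}+a\mathbf 1^\top),\qquad a_\nu=1-2x_\nu/s.$$
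Let $D_0$ be the capacity entry of $D$. Let $\Delta_\nu$ be $s^{-2}$ plus the entries of $D$ for the bounds on $x_\nu$. Then
$$\det(H+EDA)=\prod_\nu\Delta_\nu\Big(1+\sum_\nu\frac{s^{-2}a_\nu}{\Delta_\nu}+D_0\sum_{\nu\in\mathcal C}\frac1{\Delta_\nu}\Big).$$
At most one $a_\nu$ is negative, and it exceeds $-1$. So the first two terms in the bracket have a sum bounded below by a positive number independent of $D$. In particular, $\det H>0$.

Suppose $E_I$ has independent columns. Then $I$ contains at most one bound per user. If $I$ contains the capacity constraint, some user in $\mathcal C$ has no bound in $I$. Set $D_{ii}=\tau$ on $I$ and $D_{ii}=0$ elsewhere. The determinant is then at least $c\tau^{|I|}$ for all $\tau>0$. By (5), $\det M_{II}>0$, so (Ad) holds.

### The original algorithm can fail under (P)

Let player $\nu\in\{1,2\}$ minimize $x_\nu^2/2$, with
$$G=(-x_1,\ x_1-3,\ -2x_1^2-x_2,\ x_2-3).$$
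Player 1 owns the first two constraints and player 2 the last two. Here $H=\mathrm{Id}$, $E$ is constant, $G$ is coercive, and (CQ) holds everywhere. If $E_I$ has independent columns, then $M_{II}$ is unit lower triangular. By Corollary 8, our method converges quadratically from every starting point.

Start the method of [1] at $x=(1,0)$, $\lambda=(1,0,0,0)$. Its subproblem has the unique solution $x^+=(0,2)$, $\lambda^+=(0,0,2,0)$. Along the segment between these points, $F=0$ and $G\le0$. At step length $\tau\in(0,1]$, its merit function is therefore
$$(-\lambda^\top G)_++\tfrac\rho2\|F\|_2^2+\|G_+\|_1=1+\tau(2-3\tau+4\tau^2)>1 .$$
The initial value is $1$, so its line search never terminates, whatever the parameters.

## 6. A uniform linear rate is impossible

**Proposition 10.** For each $n\ge2$ there is a family of player-convex games with the following properties.

- With $\omega=0$ and $z^0=0$, (P) holds everywhere, and $\Gamma$, $L$, $V_0$ and $\sup_k\kappa_k$ are bounded by absolute constants.
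- Every deterministic method based on evaluations of $\phi$ and $\phi'$ needs at least $n$ evaluations, in the worst case, to reach $\|r\|\le1/(16n^2(1+\log n))$.

*Proof.* We use a resisting oracle, as in [17]. Put $\tau=1/(4n(1+\log n))$. Let $\sigma$ be the convolution of $a\mapsto\min\{1,a_+\}$ with a standard mollifier supported on $[0,\tau]$. Then $\sigma$ vanishes on $(-\infty,0]$, and
$$0\le\sigma,\sigma'\le1,\qquad|\sigma''|=O(1/\tau),\qquad\sigma(a)\ge a-\tau\ \text{ for }a\le1.$$
For signs $s_j=\pm1$, put $u_j=s_j(x_j-2)$ and define
$$h_1=2+s_1,\qquad h_\nu(x)=2+s_\nu\,\sigma\Big(-\tau\log\sum_{j<\nu}e^{-u_j/\tau}\Big)\quad(\nu\ge2).$$
The argument of $\sigma$ lies between $\min_{j<\nu}u_j-\tau\log n$ and $\min_{j<\nu}u_j$.

Player $\nu$ minimizes $\tau x_\nu^2/2$ subject to $\tau(h_\nu(x)-x_\nu)\le0$. Thus $\phi=\tau(x-\lambda,\ x-h(x))$.

*The constants.* We have $1\le h_\nu\le3$ and $\|h'\|\le1$, and $h'$ is $O(1/\tau)$-Lipschitz. Also $V_0\le3\tau$, and $V(z)\le3\tau$ implies $\|z\|\le9$. So $L$ and $\Gamma$ are $O(1)$.

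The matrix $M=\tau(\mathrm{Id}-h')$ is triangular with positive diagonal, so (P) holds. It is weakly diagonally dominant by rows, so $\|S_I^{-1}\|=O(1/\mu)$. Further, $H^{-1}E=-\mathrm{Id}$, $\|AH^{-1}\|\le2$, and $\|H^{-1}\|\le3/\mu$ for $\mu\le V_0$. By (11), $\kappa_k=O(1)$.

*An accurate point reveals all signs.* Suppose $\|r\|\le\tau/(4n)$. Then $\lambda_\nu\ge1-1/(2n)>0$, so $|x_\nu-h_\nu|\le1/(4n)$. Induction on $\nu$ gives $u_\nu\ge1-\nu/(2n)>0$.

*The adversary.* At the $k$th query, fix $s_k$ so that $u_k\le0$ at the queried point. There $h_\nu=2$ and $h_\nu'=0$ for all $\nu>k$, whatever the later signs are. After $n-1$ queries $s_n$ is still free. Choose it so that $u_n\le0$ at the output. ∎

So, for bounds depending only on the constants of Theorem 1(c), the best exponent of $1/\varepsilon$ lies between $1/2$ and $1$. I have not determined it. The upper bounds count LCPs rather than arithmetic operations, and they do not improve on [8, 9] for globally monotone problems.
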